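# Short Proofs for Deterministic and Adversarially Robust Coloring in Graph Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Chakrabarti, Ghosh, and Stoeckl (PODS 2023) showed that a graph stream can be $(\Delta+1)$-colored deterministically in $O(\log\Delta\log\log\Delta)$ passes and $O(n\log^2 n)$ bits of space. We simplify this theorem and its companions.

- We give a short, self-contained proof of the deterministic theorem, and lower the space to $O(n\log n)$ bits. We keep the outline of the original algorithm, but replace its sampling step by reducing a hash value modulo a counter. All arithmetic becomes exact, and the analysis comes down to a one-line estimate for a single edge.
- We give a short proof of their adversarially robust $O(\Delta^{5/2})$-coloring theorem. It treats all vertices alike, where the original needs separate arguments for "fast" and "slow" vertices.

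## 1 Introduction

A graph of maximum degree $\Delta$ can be properly colored with $\Delta+1$ colors by visiting its vertices in turn and giving each a color that its neighbors lack. The task is harder in the *semi-streaming* model, where the edges of an $n$-vertex graph arrive in arbitrary order and only $O(n\operatorname{polylog} n)$ bits may be stored. There is then no room for every vertex to remember its neighbors, or even the colors still available to it.

With randomness, one pass suffices [ACK19]. Without it, a single pass forces $\exp(\Delta^{\Omega(1)})$ colors, although $O(\log\Delta)$ passes bring the number down to $O(\Delta)$ [ACS22]. The main theorem of Assadi, Chakrabarti, Ghosh, and Stoeckl [ACGS23] reaches $\Delta+1$ colors deterministically, with only slightly more passes. Its proof is considerably more involved than that of the $O(\Delta)$ bound, which raises a question:

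> *How much machinery does a deterministic streaming algorithm need in order to reach exactly $\Delta+1$ colors?*

We show that integer counters, affine hash functions, and averaging are enough.

### 1.1 Our Contributions

**The Deterministic Setting.** Our main result is a simpler proof of [ACGS23, Theorem 1], with a logarithmic factor saved in space.

**Theorem 1.** *Given the edges of an $n$-vertex graph of maximum degree $\Delta$ in arbitrary order, a deterministic polynomial-time algorithm finds a proper $(\Delta+1)$-coloring using $O(\log\Delta\log\log\Delta)$ passes and $O(n\log n)$ bits of space.*

The outline is that of [ACGS23]. Each uncolored vertex repeatedly narrows its range of colors, choosing a subrange roughly in proportion to its *slack* there. The choices come from a hash function, selected so that a potential barely grows. Our contribution is a simpler way to carry out and analyze this plan.

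1. **Sampling is a remainder.** A vertex $x$ of slack $s$ holds $s$ tickets and draws number $h(x)\bmod s$. This replaces the normalized distributions and their discretization [ACGS23, Lemma 3.2].
2. **One integer serves two purposes.** The number $\lceil p/s\rceil$, where $p$ is the hash modulus, bounds how many hash values draw a given ticket. We also use it as the vertex's weight in the potential. The potential is then computed exactly, so approximate accumulators and their error analysis disappear.
3. **Each estimate involves one vertex's choice.** We bound the cost of an edge to one endpoint, whatever the other endpoint chooses. This single line replaces the joint calculation in [ACGS23, Lemma 3.5] and the two lemmas supporting it.
4. **Conflicts are discarded as they arrive.** Dropping one endpoint of each monochromatic edge suffices. We need neither a stored conflict graph nor the constructive Turán theorem [ACGS23, Lemma 2.1].

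The complete proof is in Section 2 and Sections 3.1–3.4. One more use of hashing recovers [ACGS23, Theorem 2], without the adaptively chosen partitions used there.

**Theorem 2.** *The bounds of Theorem 1 also hold for $(\deg+1)$-list-coloring with colors from a universe of size $n^{O(1)}$, when the edges and the pairs $(x,L_x)$ specifying the lists arrive in any order.*

**The Adversarially Robust Setting.** Here the algorithm has one pass, and an adversary chooses each edge after seeing the earlier outputs. Section 4, which is independent of Section 3, recovers [ACGS23, Theorem 3] and its colors/space tradeoff.

**Theorem 3.** *Let $0<\delta<1$, and let $S$ be an integer with $\log(n/\delta)\le S\le\Delta$. There is a robust $O(\Delta^{5/2}/S^{3/2})$-coloring algorithm with total error probability at most $\delta$. It uses $O(nS\log n)$ bits of space and oracle access to $O(n\Delta)$ random bits.*

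Take $S=\lceil\log(n/\delta)\rceil$, or store the whole graph if this exceeds $\Delta$. The result is $O(\Delta^{5/2})$ colors in $O(n\log n\log(n/\delta))$ bits.

### 1.2 Related Work

The outline above originates in distributed computing. Building on Kuhn's recursive splitting of the color space [Kuh20], Bamberger, Kuhn, and Maus [BKM20] fixed colors bit by bit using pairwise independent, proportional choices. They tracked the ratio of conflict degree to list size, and our Lemma 3.1 is an integer form of their observation that this ratio does not grow in expectation. They also accelerated later iterations using resources freed by colored vertices. Ghaffari and Kuhn [GK21] developed the approach further.

The streaming adaptation in [ACGS23] replaces list sizes by slack counters. We use these counters, as well as that paper's schedule of passes and its search through a hash family by subdivision. Selecting a hash function by counting conflicts appears already in [ACS22].

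More recently, Chechik, Chen, and Zhang [CCZ26] obtained $(1+\eta)\Delta$ colors deterministically in $O(\sqrt{\log\Delta})$ passes, for every constant $\eta>0$. Assadi and Yazdanyar [AY25] simplified the randomized algorithm of [ACK19]. Neither result gives a deterministic $(\Delta+1)$-coloring, and we know of no earlier simplification of the proof in [ACGS23].

Robust streaming was introduced in [BJWY20]. For robust semi-streaming coloring, [CGS22] proved that $\Omega(\Delta^2)$ colors are necessary and $O(\Delta^3)$ suffice. Our robust algorithm uses the sketch switching of these works, with the buffer and the two families of random functions from [ACGS23].

## 2 Preliminaries

**Notation.** Logarithms are base 2, $[m]=\{1,\dots,m\}$, and a *word* is $O(\log n)$ bits. The input is a simple graph $G$ on $V=[n]$, and $N(x)$ is the neighborhood of $x$. A multipass algorithm can compute $\Delta$ in one pass. We assume $\Delta\ge4$, since otherwise the graph fits in $O(n)$ words.

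To *split* an interval $I$ of integers *$k$ ways*, cut it from left to right into pieces of length $\lceil |I|/k\rceil$, the last possibly shorter. There are at most $k$ pieces. After $\lceil\log_k|I|\rceil$ rounds of splitting, only singletons remain.

**Hash Functions.** Let $p>n$ be a prime with $p=n^{O(1)}$. Let $\mathcal H$ consist of the $p^2$ maps $z\mapsto(az+b)\bmod p$ on $\{0,\dots,p-1\}$ [CW79]. For $x\ne y$, the map $(a,b)\mapsto(h(x),h(y))$ is a bijection. Hence $h(x)$ and $h(y)$ are independent and uniform when $h\in\mathcal H$ is uniform.

For an integer $s\ge1$, define
$$w(s)=\lceil p/s\rceil .$$
Each residue class modulo $s$ contains at most $w(s)$ hash values. So for $x\neq y$ and every $r$,
$$\Pr\big[\,h(x)\bmod s=r \;\big|\; h(y)\,\big]\le w(s)/p. \tag{1}$$

**A Useful Lemma.** We derandomize by the standard method of conditional expectations.

**Lemma 2.1.** *Let $F(h)=\sum_e F_e(h)$, summed over the items $e$ of the stream. Suppose each $F_e(h)$ is an integer in $[0,n^{O(1)}]$, computable from $e$, $h$, and stored data in polynomial time and $O(n)$ words. Then some $h^\star\in\mathcal H$ with $F(h^\star)\le\mathbb E_hF(h)$ can be found deterministically in $O(1)$ passes, polynomial time, and $O(n)$ additional words.*

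*Proof.* Identify $\mathcal H$ with the interval $[p^2]$. Split the current interval $n$ ways, and use one pass to sum $F$ over each piece, with one counter per piece. Keep a piece of least average. The average never increases, and after $\lceil\log_n p^2\rceil=O(1)$ passes a single function remains. ∎

## 3 A Multipass Deterministic Algorithm

This section proves Theorem 1. Put $q=\Delta+1$ and $\lambda=1+1/(3q)$. Let $p$ be the least prime exceeding $\max\{n,3q^2\}$, so that $p=n^{O(1)}$ by Bertrand's postulate. All rounding in the proof is covered by the inequality
$$s\,w(s)\le p+q\le\lambda p\qquad\text{for }1\le s\le q. \tag{2}$$

### 3.1 High-Level Organization

We maintain a proper partial coloring $\chi$ with colors in $[q]$, and its set $U$ of uncolored vertices. Initially $U=V$. While $|U|>n/\Delta$, we run an *epoch*, which colors at least a quarter of $U$. After that, at most $n$ edges touch $U$. We store them in one pass and finish greedily.

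During an epoch, define the *slack* of $x\in U$ in a set $J\subseteq[q]$ by
$$s_x(J)=|J|-\big|\{y\in N(x)\setminus U:\chi(y)\in J\}\big|.$$
Slack may be negative. It can be computed with one counter in one pass, and it has three immediate properties.

- **(S1)** It is additive over disjoint sets, and $s_x(J)\le|J|$.
- **(S2)** We have $s_x([q])>|N(x)\cap U|$.
- **(S3)** If $s_x(\{c\})>0$, then no colored neighbor of $x$ has color $c$.

### 3.2 The Logic of an Epoch

Each $x\in U$ keeps an interval $I_x$ whose slack $\sigma_x=s_x(I_x)$ is positive. It starts with $I_x=[q]$, as (S2) permits. In each *stage*, it splits $I_x$ $k$ ways and moves to one of the pieces, where $k=\lceil 2n/|U|\rceil\ge2$.

To choose a piece, $x$ lists the pieces from left to right, repeating each piece $J$ exactly $\max\{s_x(J),0\}$ times. By additivity, this list has at least $\sigma_x$ entries. The first $\sigma_x$ entries are the *tickets* of $x$, numbered from $0$. For $h\in\mathcal H$, let
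$$I_x^h=\text{the piece on ticket number } h(x)\bmod\sigma_x .$$
Only pieces of positive slack appear on tickets, so slack stays positive for every $h$. The list need not be stored, because $I_x^h$ can be read off from the slacks of the pieces.

Call an ordered pair $(x,y)$ of adjacent vertices in $U$ a *conflict* if $I_x=I_y$. The *potential* is the integer
$$\Phi=\sum_{\text{conflicts }(x,y)}w(\sigma_x).$$
Write $\Phi^h$ for the value it would take if every $I_x$ were replaced by $I_x^h$.

> **Algorithm 1: one epoch**
>
> 1. Set $I_x\gets[q]$ for all $x\in U$.
> 2. Repeat for $\ell=\lceil\log_k q\rceil$ stages:
>    - In one pass, compute $s_x(J)$ for every $x\in U$ and every piece $J$ of $I_x$.
>    - Use Lemma 2.1 to find $h^\star$ with $\Phi^{h^\star}\le\mathbb E_h\Phi^h$.
>    - Set $I_x\gets I_x^{h^\star}$ for all $x\in U$.
> 3. Each $I_x$ is now a singleton $\{c_x\}$. In one pass, mark one endpoint of every edge $\{x,y\}\subseteq U$ with $c_x=c_y$.
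> 4. Give each unmarked $x\in U$ the color $c_x$.

Lemma 2.1 applies because each edge contributes an integer in $[0,2p]$ to $\Phi^h$, determined by $h$ and the data stored at its endpoints.

### 3.3 Proof of Correctness

**Lemma 3.1.** *In every stage, $\mathbb E_h\Phi^h\le\lambda\Phi$.*

*Proof.* All current intervals arise from the same number of rounds of splitting $[q]$, so any two are equal or disjoint. Thus no new conflict can appear.

Fix a current conflict $(x,y)$, and condition on $h(y)$. This determines $J=I_y^h$. Put $t=s_x(J)$. If $t\le0$, then $x$ cannot choose $J$ and the conflict disappears. Otherwise at most $t$ tickets of $x$ name $J$, and if one of them is drawn, the conflict survives with weight $w(t)$. By (1) and (2), its expected new weight is at most
$$t\cdot\frac{w(\sigma_x)}{p}\cdot w(t)\;\le\;\lambda\,w(\sigma_x).$$
Average over $h(y)$ and sum over the conflicts. ∎

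**Lemma 3.2.** *An epoch keeps $\chi$ proper and colors at least $|U|/4$ vertices.*

*Proof.* By (S3), no previously colored neighbor of $x$ has color $c_x$. Adjacent unmarked vertices receive different colors. So $\chi$ remains proper.

At the start, (S2) shows that each $x$ is the first member of fewer than $\sigma_x$ conflicts. Hence, by (2), the initial potential is at most $\sum_{x\in U}\sigma_xw(\sigma_x)\le\lambda p|U|$.

At the end, each $I_x$ is a singleton of positive slack, so $\sigma_x=1$. If Step 3 meets $m$ edges with $c_x=c_y$, the final potential is therefore exactly $2pm$. Since $\ell\le\lceil\log q\rceil\le q-1$, Lemma 3.1 gives
$$2pm\le\lambda^{\ell+1}p|U|\le e^{1/3}p|U|<\tfrac32\,p|U|.$$
At most $m<\frac34|U|$ vertices are marked, and all the others are colored. ∎

### 3.4 Space and Pass Complexity

*Proof of Theorem 1.* By Lemma 3.2, the algorithm ends with a proper $(\Delta+1)$-coloring. It stores $O(1)$ words per vertex, at most $k|U|\le3n$ slack counters, the $O(n)$ words of Lemma 2.1, and at most $n$ edges in the last pass. This is $O(n\log n)$ bits. Every step takes polynomial time.

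The $r$th epoch begins with $|U|\le(3/4)^{r-1}n$. So there are $R=O(\log\Delta)$ epochs, and the $r$th has
$$\log k\ge1+(r-1)\log(4/3)\ge r/3.$$
It therefore has at most $1+3(\log q)/r$ stages, each taking $O(1)$ passes. The total number of passes is
$$O(1)+\sum_{r=1}^{R}O\!\left(1+\frac{\log q}{r}\right)=O(\log\Delta\log\log\Delta).\qquad∎$$

### 3.5 Extension: List Coloring

For lists, we first hash the colors into a small range. This is a familiar device in distributed coloring; see, e.g., [FK26].

*Proof of Theorem 2.* Let the universe be $[M]$, with $M=n^{O(1)}$. Whenever a list arrives, keep only its $\Delta+1$ smallest colors, or all of them if it has fewer. Put $q=2(\Delta+1)^2$, and let $p$ be the least prime exceeding $\max\{n,M,3q^2\}$.

At the start of each epoch, consider the maps $g(c)=1+(h(c)\bmod q)$ for $h\in\mathcal H$. By (1), two distinct colors collide with probability at most $2/q$. So the expected number of colliding pairs within one list is at most $1/2$. Lemma 2.1 finds a map $g$ for which these numbers, summed over $U$, total at most $|U|/2$. One more pass finds the set $W\subseteq U$ of vertices on whose lists $g$ is injective. We have $|W|\ge|U|/2$.

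Run Algorithm 1 on the vertices of $W$, now with
$$s_x(J)=|g(L_x)\cap J|-\big|\{y\in N(x)\setminus U: g(\chi(y))\in J\}\big|.$$
This slack again needs one counter, and it satisfies (S1) and (S2). In place of (S3), $s_x(\{z\})>0$ implies that $L_x$ has exactly one color in $g^{-1}(z)$, and that no colored neighbor of $x$ uses it. Each unmarked vertex retrieves this color in one further pass. Different values of $z$ yield different colors, so $\chi$ stays proper.

The count in Lemma 3.2 shows that at least $|W|/4\ge|U|/8$ vertices are colored. Since $\log q=O(\log\Delta)$, Section 3.4 applies with different constants. The last pass also stores the remaining lists, which have at most $2n$ entries in all. ∎

## 4 Coloring Robustly Against an Adaptive Adversary

We now prove Theorem 3. The degree bound $\Delta$ is given in advance. The adversary inserts distinct edges and may request a coloring after each one. With probability at least $1-\delta$, all the answers must be proper.

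### 4.1 High-Level Description

Each vertex carries a random *label*, which is the first coordinate of its color. The second coordinate separates neighbors with equal labels. Because the adversary sees the labels, we replace them regularly. All vertices get new labels when a buffer of recent edges fills. A single vertex also gets one whenever its degree reaches a multiple of a fixed number.

Let $d$ be the least power of two (possibly $1$) with $d^2S\ge\Delta$, so that $d\le2\sqrt{\Delta/S}$. We use the following independent, uniformly random functions on $V$:

- $f_1,\dots,f_{d^2}$, each with range $[d^4]$;
- $g_1,\dots,g_d$, whose ranges partition $\{d^4+1,\dots,2d^4\}$ into sets of size $d^3$.

The label of $x$ is $\phi(x)$, where $\phi$ is the function that $x$ most recently *adopted*.

### 4.2 The Robust Algorithm and its Analysis

> **Algorithm 2**
>
> **Initialize.** Every vertex adopts $f_1$. The edge sets $A$ and $B$ are empty.
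>
> **Process an edge $\{x,y\}$.**
> 1. For each function $\phi$ that neither endpoint has ever adopted, *test* whether $\phi(x)=\phi(y)$. If some test succeeds, add the edge to $A$.
> 2. Add the edge to $B$. An endpoint whose degree has just become $jdS$, for an integer $j$, adopts $g_j$.
> 3. If $|B|=nS$, empty $B$ and let every vertex adopt the next $f_i$.
>
> **Query.** Let $H$ consist of the edges of $A\cup B$ whose endpoints have equal labels. Repeatedly remove a vertex of minimum degree from $H$, breaking ties by name, and color $H$ greedily in the reverse order. Output each vertex's label paired with its color in $H$.

The functions do not run out: degrees are at most $d^2S$, and $B$ is emptied at most $\lfloor d^2/2\rfloor\le d^2-1$ times. No vertex adopts the same function twice.

**Lemma 4.1.** *At every query, $H$ contains all edges of $G$ whose endpoints have equal labels. The edges of $H\setminus A$ can be charged to endpoints so that each vertex receives fewer than $dS$ charges.*

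*Proof.* The functions currently in use have disjoint ranges, so equal labels come from the same function $\phi$. If neither endpoint had adopted $\phi$ when the edge arrived, the edge is in $A$.

Otherwise some endpoint $x$ adopted $\phi$ before the edge arrived, and has adopted nothing since. Then $B$ has not been emptied since, so it contains the edge. Charge the edge to $x$. By Step 2, fewer than $dS$ edges at $x$ have arrived since its last adoption. ∎

It follows that every output is proper. It also follows that each output depends only on the current graph and the current labels.

**Lemma 4.2.** *With probability at least $1-\delta$, every vertex has degree at most $4S$ in $A$ throughout the stream.*

*Proof.* Fix the adversary's random choices and a vertex $x$. Expose $\phi(x)$ for every function $\phi$ at the outset. For $y\ne x$, expose $\phi(y)$ only when $y$ adopts $\phi$ or when $\phi$ is tested on the edge $\{x,y\}$. By Lemma 4.1, the exposed values determine all outputs so far, and hence the adversary's next edge.

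When $\phi$ is tested on $\{x,y\}$, the value $\phi(y)$ is still unexposed, because $y$ has not adopted $\phi$ and this edge arrives only once. Given everything exposed earlier, the test therefore succeeds with probability $\pi=1/|\mathrm{range}(\phi)|$. Over all tests on edges at $x$, these probabilities sum to at most
$$\Delta\left(\frac{d^2}{d^4}+\frac{d}{d^3}\right)\le2S.$$

Let $Z$ count the successes. Since $1+\pi\le e^{\pi}$, the running value of $2^Ze^{-\sum\pi}$ is a supermartingale, and so $\mathbb E\,2^Z\le e^{2S}$. Markov's inequality gives
$$\Pr[Z>4S]\le(e^2/16)^S\le2^{-S}\le\delta/n.$$
The degree of $x$ in $A$ is at most $Z$, so a union bound over $x$ finishes the proof. ∎

*Proof of Theorem 3.* Abort if some degree in $A$ exceeds $4S$. By Lemma 4.2, this has probability at most $\delta$. The algorithm then always stores $O(nS)$ words.

If it has not aborted, Lemma 4.1 shows that every subgraph of $H$ has average degree at most $2dS+4S$. So the greedy coloring of $H$ uses $O(dS)$ colors. There are $2d^4$ labels, giving $O(d^5S)=O(\Delta^{5/2}/S^{3/2})$ colors in all. Finally, the random functions take $O(nd^2\log n)=O(n\Delta)$ bits, because $S\ge\log n$. ∎
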